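\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}

\title[Convex potentials on the sphere]{The fundamental gap for arbitrary convex potentials on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the fundamental gap of $-\Delta+V$ on a convex domain of diameter $D$ in $\Sph^n$, assuming only that $V$ is convex. The gap is always at least $3\pi^2/D^2-48$. It exceeds $3\pi^2/D^2$ if $D$ is below an absolute constant, and for every $D$ if $n$ is above an absolute constant. The estimate of G. Cho, G. Wei and G. Yang needs an extra inequality between $V$ and the first eigenvalue. We show that without it the first eigenfunction need not be log-concave, and we prove a substitute: a log-concavity estimate along the geodesics of a hyperbolic metric centered at a minimum point of $V$.
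\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a convex domain of diameter $D<\pi$ in the unit sphere $\Sph^n\subset\R^{n+1}$, $n\ge2$. Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta+V$ on $\Omega$, with eigenfunctions $\phi_1>0,\phi_2,\dots$. We study the fundamental gap
\[
\Gamma(\Omega)=\lambda_2-\lambda_1
\]
when the potential $V$ is convex along geodesics.

In Euclidean space, Andrews and Clutterbuck \cite{AC} proved $\Gamma\ge3\pi^2/D^2$ for all convex potentials. In hyperbolic space no positive lower bound in terms of $D$ exists, however small $D$ is \cite{BCN}. On the sphere with $V=0$, it is shown in \cite{SWW,HWZ,DSW} that
\begin{equation}\label{old}
\Gamma(\Omega)\ge\max\{3\pi^2/D^2,\ \bar\Gamma(n,D)\}.
\end{equation}
Here $\bar\Gamma=\bar\lambda_2-\bar\lambda_1$ is the Dirichlet gap of the model $-\partial_s^2+(n-1)\tan(s)\partial_s$ on $[-D/2,D/2]$. For other positively curved spaces see \cite{KNTW,Xia,Cho}.

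It is asserted without proof in \cite[Remark 1.4]{SWW} that the spherical gap estimates extend to convex potentials. Cho, Wei and Yang \cite{CWY} questioned this. They proved a log-concavity estimate for $\phi_1$, and from it a gap comparison, under an additional hypothesis. For comparison with the model above, the hypothesis is
\begin{equation}\label{cond}
\sup_\Omega V\le\lambda_1-\bar\lambda_1 .
\end{equation}
This restriction is also recorded in \cite{CJN}. It is a strong one: every nonconstant convex potential violates it after multiplication by a large constant. Nor can it be deleted from their log-concavity theorem. In Proposition \ref{example} we construct convex potentials on arbitrarily small balls for which $\phi_1$ has a nonconvex superlevel set.

Our first result is a log-concavity estimate which does not need \eqref{cond}. Let $o\in\overline\Omega$ be a minimum point of $V$, let $r$ be the distance from $o$, and let $\bar x\in\R^n$ be the orthogonal projection of $x$ onto $o^\perp$.

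\begin{theo}\label{thm:concave}
Let $\Omega$ be smooth and strictly convex, and let $V\in C^\infty(\overline\Omega)$ be convex. If $r<\pi/2$ on $\overline\Omega$, then $\bar w(\bar x)=\log\phi_1(x)$ is a concave function of $\bar x$. If $r\le\pi/4$ on $\Omega$, then for $x\ne y$
\[
\frac{\ip{\nabla\bar w(\bar y)-\nabla\bar w(\bar x)}{\bar y-\bar x}}{d_o(x,y)}
\le-\frac{2\pi}{D_o}\tan\frac{\pi d_o(x,y)}{2D_o},
\]
where $d_o(x,y)=|x-y|/\sqrt{\cos r(x)\cos r(y)}$ and $D_o=\sup_{\Omega\times\Omega}d_o$.
\end{theo}

A more flexible version, Proposition \ref{comparison}, turns the curvature into a gain. The gain is measured by
\[
\Lambda=\lambda_1-\inf_\Omega V+\frac{n(n-2)}4 .
\]
Below, a constant is called absolute if it does not depend on $n$, $\Omega$ or $V$.

\begin{theo}\label{thm:gap}
There are absolute constants $c,C>0$ such that, for every convex domain $\Omega\subset\Sph^n$ of diameter $D<\pi$ and every bounded convex $V$,
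\begin{align}
\Gamma(\Omega)&\ge\frac{3\pi^2}{D^2}-48,\label{gapA}\\
\Gamma(\Omega)&\ge\frac{3\pi^2}{D^2}+c\min\{\Lambda D^2,\sqrt\Lambda\}-C,\label{gapB}\\
\Gamma(\Omega)&\ge\frac c{D^2}.\label{gapC}
\end{align}
\end{theo}

With a rigidity argument for the case of bounded $\Lambda D^2$, this gives our main result.

\begin{theo}\label{thm:main}
Let $\Omega$ and $V$ be as in Theorem \ref{thm:gap}.
\begin{enumerate}
\item For every $E>0$ there is $\delta>0$, depending only on $E$, such that $D\le\delta$ implies
\[
\Gamma(\Omega)\ge\max\{3\pi^2/D^2,\ \bar\Gamma(n,D)\}+E .
\]
\item There is an absolute $n_0$ such that $\Gamma(\Omega)\ge3\pi^2/D^2+1$ for all $n\ge n_0$ and all $D<\pi$.
\end{enumerate}
\end{theo}

Thus \eqref{cond} is unnecessary for the gap estimate in these ranges. Part (1) improves \eqref{old} even for $V=0$, since the excess tends to $+\infty$ uniformly as $D\to0$. We do not obtain the exact bound $3\pi^2/D^2$ in all cases. A counterexample would need $n<n_0$, $D>\delta$, and $\Lambda$ below an absolute constant. The number $\delta$ and the constant in \eqref{gapC} come from compactness and are not explicit.

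The two-point method is due to \cite{AC}, and its formulation by reflection coupling to \cite{GLL}. We take from \cite{CWY} the idea of adding a drift to the coupling in order to cancel Hessian terms. Conformal changes were used for concavity and gap estimates in \cite{KST,KT}. The strictness of the Euclidean inequality for the Laplacian was proved by Amato, Bucur and Fragal\`a \cite{ABF}, by a method different from our rigidity argument. The new ingredients here are the conformal factor centered at the minimum of $V$, and the formula of Proposition \ref{key}, whose error terms do not depend on the dimension.

Section 2 sets up the geometry. Section 3 treats the generator of the coupling and its modification. Section 4 contains the log-concavity estimates and the counterexample, and Section 5 the gap estimates.

\section{Preliminaries}

\subsection{Reduction to smooth data}
Strict convexity of a smooth domain will mean that its second fundamental form is positive definite. The closure of $\Omega$ lies in an open hemisphere, so by central projection $\Omega$ is exhausted by smooth strictly convex domains. On each of these, averaging $V$ over rotations near the identity gives smooth convex uniform approximations. The quantities $D,\lambda_1,\lambda_2,\inf V$ converge in this process. We therefore assume that $\Omega$ is smooth and strictly convex, that $V$ is smooth on $\overline\Omega$, and that $V(o)=\min V=0$.

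We will use the bound
\begin{equation}\label{Lam}
\Lambda D^2\ge cn^2 .
\end{equation}
For $D\le1$ it follows from $\Delta r\ge(n-1)\cot D$, which gives $\lambda_1\ge\frac14(n-1)^2\cot^2D$ after an integration by parts. For $D\ge1$ it follows from $\lambda_1\ge n$, the first eigenvalue of a hemisphere.

\subsection{Hyperbolic metrics centered at the minimum}
Let $A\in\{0,\frac15\}$ and put
\[
B=1-A,\qquad \rho=A+B\cos r,\qquad \kappa=A^2-B^2\in\{-1,-\tfrac35\}.
\]
The metric $g_\rho=\rho^{-2}g$ makes the cap $\{\rho>0\}$ a hyperbolic space of curvature $\kappa$. For $A=0$ the map $x\mapsto\bar x$ identifies it with the Klein model. All derivatives and norms below refer to the round metric $g$. With $X=-\nabla\log\rho$ and $\beta=A/\rho$, the equation $\Hess\rho=(A-\rho)g$ gives
\begin{equation}\label{X}
\nabla X=(1-\beta)g+X\otimes X,\qquad\nabla\beta=\beta X,\qquad|X|^2=2\beta-1-\kappa\rho^{-2}.
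\end{equation}

Let $\Omega_A=\Omega\cap\{r<r_A\}$, where $r_0=\frac\pi2$ and $r_{1/5}=\frac\pi2+\frac18$. On $\Omega_{1/5}$ we have $\frac1{10}\le\rho\le1$ and $\sin r\ge r/2$.

A principal curvature $k$ of $\partial\Omega$ becomes $\rho(k+\ip X\nu)$ in the metric $g_\rho$, where $\nu$ is the outer normal. Since $\Omega$ is convex and $o\in\overline\Omega$, we have $\ip X\nu\ge0$. So the connected set $\Omega\cap\{\rho>0\}$ has convex boundary in the hyperbolic space, and is therefore $g_\rho$-convex. The same holds for $\Omega_A$, because balls about $o$ are also $g_\rho$-balls.

Call $G\subset\Omega$ \emph{admissible} if it is smooth and strictly $g_\rho$-convex, and $r<r_A$ on $\overline G$. Admissible domains exhaust $\Omega_A$, as one sees in the Klein model. If $r<r_A$ on $\overline\Omega$, then $\Omega$ itself is admissible.

\subsection{Two-point quantities}
For $x\neq y$, subscripts denote evaluation or differentiation at $x$ or $y$. Set
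\[
\tau=1-\ip xy,\qquad\sigma=\frac{|x-y|}{2\sqrt{\rho_x\rho_y}},\qquad
q=\log(2\sigma^2)=\log\frac\tau{\rho_x\rho_y},\qquad\theta=\frac{|\rho_x-\rho_y|}{|x-y|}.
\]
Then $\sqrt{-\kappa}\,\sigma=\sinh(\sqrt{-\kappa}\,d_\rho/2)$, where $d_\rho$ is the $g_\rho$-distance. Always $\theta\le B$. Since $x-y$ is tangent to the sphere at the midpoint of $x$ and $y$,
\begin{equation}\label{theta}
\theta\le B\sin R\qquad\text{if $r\le R\le\pi/2$ on $\Omega$.}
\end{equation}

Let $Y_x=\nabla_x\log\tau$ and $\xi_x=\nabla_xq=X_x+Y_x$, and likewise at $y$. As vectors in $\R^{n+1}$,
\begin{equation}\label{xi}
\tau Y_x=x-y-\tau x,\qquad\tau\xi_x=x-y-\tau(Ax+Bo)/\rho_x .
\end{equation}
The reflection $Pv=v-\ip v{x-y}(x-y)/\tau$ exchanges $x$ and $y$. It restricts to the mirror map between their tangent spaces. From \eqref{xi} and $B\ip ox=\rho_x-A$ one finds
\begin{equation}\label{alg}
\begin{gathered}
PY_x=Y_y,\qquad\tau|Y_x|^2=2-\tau,\qquad\rho_xP\xi_x=\rho_y\xi_y,\qquad\rho_x^2|\xi_x|^2=\sigma^{-2}-\kappa,\\
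\tau\ip{\xi_x}{Y_x}=1+\frac{\rho_y}{\rho_x}-\tau\beta_x,\qquad\frac{\rho_x}{\rho_y}+\frac{\rho_y}{\rho_x}=2+4\theta^2\sigma^2 .
\end{gathered}
\end{equation}

Fix an admissible $G$ and write $\sigma_G=\sup_{G\times G}\sigma$. Let $\lambda\ge\lambda_1$ and $\phi>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta+V$ on $G$. Put $w=\log\phi$, $p=\nabla w$ and $H=\Hess w$, so that $\Delta w+|p|^2=V-\lambda$. With $\gamma=(n-2)/2$, define
\[
h=\ip Xp-\gamma\beta,\qquad u_x=\tau\ip{Y_x}{p_x}=-\ip{p_x}y,\qquad
N_x=u_x+\tau h_x=\tau(\ip{\xi_x}{p_x}-\gamma\beta_x),
\]
and similarly $u_y,N_y$. The function to be estimated is
\[
F=\frac N{2\sigma},\qquad N=N_x+N_y .
\]
If $A=0$, then $\tau\xi_x$ projects to $\bar x-\bar y$. In that case, for $G=\Omega$, the function $F$ is the left side of the inequality in Theorem \ref{thm:concave}.

\subsection{Boundary control}
The following lemma adapts \cite[Lemma 4.2]{AC}.

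\begin{lemma}\label{boundary}
We have $F\le C\sigma$ for some $C=C(G,V)$. Moreover $F\to-\infty$ as $(x,y)$ approaches a point of $\partial(G\times G)$ off the diagonal.
\end{lemma}

\begin{proof}
If $x\in\partial G$ and $y\in\overline G\setminus\{x\}$, strict $g_\rho$-convexity gives $\ip{\xi_x}\nu>0$. Hence $\ip{\xi_x}{\nabla\phi}<0$ by Hopf's lemma. This proves the second claim.

Let $T$ be the $g$-unit tangent of the $g_\rho$-geodesic from $x$ to $y$. Then $\nabla_TT=X-\ip XTT$, so
\[
\rho\,T\big(\rho^{-1}\ip pT\big)=H(T,T)+\ip Xp
=\frac{\Hess\phi(T,T)+\ip X{\nabla\phi}}\phi-\frac{\ip{\nabla\phi}T^2}{\phi^2}.
\]
At a boundary point the first numerator is negative for tangential $T$, by strict $g_\rho$-convexity. For all other $T$ the second numerator is positive. So the expression is negative near $\partial G$, and bounded above on $G$. Now $\rho_x\xi_x$ and $\rho_y\xi_y$ equal $-T$ and $T$ times $\sqrt{\sigma^{-2}-\kappa}$. Integrating along the geodesic gives $\ip{\xi_x}{p_x}+\ip{\xi_y}{p_y}\le C$, whence $N\le C\tau$.
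\end{proof}

\section{The coupling generator and related properties}

Let $L=\Delta+2\ip p{\nabla\,\cdot\,}$ and let $(e_i)$ be an orthonormal basis at $x$. The reflection coupling of two $L$-diffusions has generator
\[
\cL=\sum_i\nabla^2_{(e_i,Pe_i),(e_i,Pe_i)}+2\ip{p_x}{\nabla_x}+2\ip{p_y}{\nabla_y}
=L_x+L_y+2\sum_i\nabla^2_{(e_i,0),(0,Pe_i)} .
\]
We need only this operator and not the process. Its product rule is
\[
\cL(f_1f_2)=f_1\cL f_2+f_2\cL f_1+2[f_1,f_2],\qquad
[f_1,f_2]=\ip{\nabla_xf_1+P\nabla_yf_1}{\nabla_xf_2+P\nabla_yf_2}.
\]
For the log-concavity estimate we add a drift and use
\begin{equation}\label{tL}
\tL=\cL+[q,\cdot\,]-2\ip{\nabla q}{\nabla\,\cdot\,}
=\cL+\Big(\frac{\rho_x}{\rho_y}-1\Big)\ip{\xi_x}{\nabla_x}+\Big(\frac{\rho_y}{\rho_x}-1\Big)\ip{\xi_y}{\nabla_y}.
\end{equation}
Both operators are nonpositive at an interior maximum off the diagonal. Put
\[
\alpha=(1-\kappa\sigma^2)(1+\theta^2\sigma^2),\qquad\eta=\theta^2(3-\kappa\sigma^2),
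\]
\[
b=-2\kappa+\theta^2(1-3\kappa\sigma^2),\qquad\tilde b=-2\kappa-\theta^2(1+\kappa\sigma^2).
\]
Then $\alpha\ge1$, $\eta\ge0$, $\tilde b>0$ and $\eta-\tilde b=4\theta^2+2\kappa$. If $A=\frac15$, then $\sigma\le10$ and $b\le120$.

\begin{lemma}\label{distance}
With $U=u_x+u_y$ we have $\cL\tau=4-2(n+1)\tau+2U$. For a function $m$ of one variable,
\begin{gather}
\rho_x\rho_y\,\cL m(\sigma)=\alpha m''+(F+b\sigma)m',\qquad
\rho_x\rho_y\,\tL m(\sigma)=\alpha m''+(F+\tilde b\sigma)m',\label{Lm}\\
\rho_x\rho_y\big(\cL\sigma-2\ip{\nabla q}{\nabla\sigma}\big)=F-2/\sigma-\eta\sigma.\label{Ls}
\end{gather}
\end{lemma}

\begin{proof}
The first formula follows from $\Delta_x\tau=\Delta_y\tau=n(1-\tau)$ and $\sum_i\ip{e_i}{Pe_i}=n-2+\tau$. By \eqref{X}, $L(-\log\rho)=n-1-\kappa\rho^{-2}+2h$. Also $\cL\log\tau=\tau^{-1}\cL\tau-4|Y_x|^2$. Adding these,
\[
\cL q=\frac{2N-4}\tau-\kappa(\rho_x^{-2}+\rho_y^{-2}).
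\]
By \eqref{alg}, $\rho_x\rho_y[q,q]=4\alpha/\sigma^2$ and $\rho_x\rho_y|\nabla q|^2=(\sigma^{-2}-\kappa)(2+4\theta^2\sigma^2)$. The rest follows from the chain rule, with $\sigma=e^{q/2}/\sqrt2$ and $\tau=2\sigma^2\rho_x\rho_y$.
\end{proof}

\section{Log-concavity of the first eigenfunction}

\subsection{The main formula}
The potential enters only through
\[
S=\tau\sum_{z\in\{x,y\}}\Big(\ip{\xi_z}{\nabla V(z)}+2\beta_z\Big(\lambda+\frac{n(n-2)}4-V(z)\Big)\Big).
\]

\begin{prop}\label{key}
For $x\ne y$ in $G$,
\[
\rho_x\rho_y\,\tL F\ \ge\ \eta F-4A^2\theta^2\sigma+\frac{\rho_x\rho_yS}{2\sigma}
\ \ge\ \eta F-4A^2\theta^2\sigma+\frac{A\Lambda}{250}\,\sigma .
\]
\end{prop}

\begin{proof}
Until \eqref{grad}, the symbols $p,H,h,X,Y,\xi,\beta,V$ without subscript are evaluated at $x$. For any function $\psi$, Bochner's formula gives
\begin{equation}\label{Bochner}
L\ip{\nabla\psi}p=\ip{\nabla\psi}{\nabla V}+2\ip{\Hess\psi}{H+p\otimes p}+\ip{\nabla\Delta\psi+2(n-1)\nabla\psi}p .
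\end{equation}
Taking $\psi=\tau(\cdot,y)$, whose Hessian is $(1-\tau)g$, we get
\[
L_xu_x=\tau\ip Y{\nabla V}+2(1-\tau)(V-\lambda)+(n-2)u_x .
\]
Since $u_x$ is linear in $y$, we have $L_yu_x=-nu_x-2\ip p{p_y}$. The derivative of $p$ in $\R^{n+1}$ along $e_i$ is $He_i-\ip p{e_i}x$. So the mixed derivatives of $u_x$ sum to
\[
-\sum_i\ip{He_i-\ip p{e_i}x}{Pe_i}=-\Delta w+\tau H(Y,Y)-u_x .
\]
Therefore
\begin{equation}\label{Lu}
\cL u_x=\tau\ip Y{\nabla V}+2\tau(\lambda-V)+2\tau H(Y,Y)+2\ip p{p-p_y}-4u_x .
\end{equation}

Next take $\psi=-\log\rho$ in \eqref{Bochner}. By \eqref{X},
\begin{gather*}
\nabla\Delta\psi+2(n-1)\nabla\psi=\big(2n-(n+2)\beta+2|X|^2\big)X,\\
L\beta=\beta\big(n(1-\beta)+2|X|^2+2\ip Xp\big).
\end{gather*}
It follows that $\nabla h=HX+(1-\beta)p+hX$ and
\begin{align*}
Lh={}&\ip X{\nabla V}+2(1-\beta)(V-\lambda)+2H(X,X)+2h^2\\
&+(2n-4\beta+2|X|^2)h+\gamma\beta(n-2\beta).
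\end{align*}
We have $\cL(\tau h)=\tau Lh+h\cL\tau+4\tau\ip Y{\nabla h}$. Add this to \eqref{Lu} and use $\tau|Y|^2=2-\tau$:
\begin{equation}\label{LN}
\begin{split}
\cL N_x={}&\tau\ip\xi{\nabla V}+2\tau\beta(\lambda-V)+\tau\gamma\beta(n-2\beta)+2\tau\big(H(\xi,\xi)+|\xi|^2h\big)\\
&+2\ip p{p-p_y}+2\tau h^2+2hU-4\beta N_x .
\end{split}
\end{equation}

The remaining Hessian term is part of a first derivative of $N$. Indeed,
\[
\ip\xi{\nabla_xN_x}=\tau\big(H(\xi,\xi)+|\xi|^2h\big)+(\tau^{-1}-\beta)(N_x+\gamma\tau\beta).
\]
Since $\ip{P\xi}{p_y}=\ip\xi{p_y}+\ip\xi Yu_y$, the identities \eqref{alg} give
\[
\ip\xi{\nabla_xN_y}=-\ip\xi{p_y}+\tau\ip\xi Yh_y=-\ip{P\xi}{p_y}+\ip\xi YN_y=(\tau^{-1}-\beta)N_y-\gamma\beta .
\]
Hence
\begin{equation}\label{grad}
\ip\xi{\nabla_xN}=\tau\big(H(\xi,\xi)+|\xi|^2h\big)+(\tau^{-1}-\beta)N-\gamma\tau\beta^2 .
\end{equation}
Subtract twice \eqref{grad} from \eqref{LN}, and add the same identity with $x$ and $y$ exchanged. Using $N=U+\tau(h_x+h_y)$ to complete a square, we obtain
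\begin{equation}\label{identity}
\cL N-2\ip{\nabla q}{\nabla N}=S+\frac{N^2-4N}\tau+\mathcal R,
\end{equation}
where
\[
\mathcal R=2|p_x-p_y|^2-\frac{U^2}\tau+\tau(h_x-h_y)^2-2(\beta_x-\beta_y)(N_x-N_y).
\]

The vectors $x-y$ and $x+y$ are orthogonal, with squared lengths $2\tau$ and $2(2-\tau)$. Their inner products with $p_x-p_y$ are $U$ and $u_y-u_x$. So the first three terms of $\mathcal R$ add up to at least
\[
\frac{(u_x-u_y)^2}{2-\tau}+\tau(h_x-h_y)^2\ge\frac12(N_x-N_y)^2,
\]
by Cauchy--Schwarz. Thus $\rho_x\rho_y\mathcal R\ge-2\rho_x\rho_y(\beta_x-\beta_y)^2=-8A^2\theta^2\sigma^2$.

With $N=2\sigma F$, the left side of \eqref{identity} is $2\sigma\tL F+2F(\cL\sigma-2\ip{\nabla q}{\nabla\sigma})$. On the right side, $\rho_x\rho_y(N^2-4N)/\tau=2F^2-4F/\sigma$. The first inequality now follows from \eqref{Ls}.

For the second we use the convexity of $V$ twice. Along the spherical segment from $x$ to $y$, which lies in $\Omega$, it gives $\ip{Y_x}{\nabla V(x)}+\ip{Y_y}{\nabla V(y)}\ge0$. Along the segments from $o$ it gives $\partial_rV\ge V/r\ge0$. Hence on $\Omega_A$
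\[
\ip X{\nabla V}\ge\frac{B\sin r}{\rho\,r}\,V\ge2\beta V .
\]
Therefore $S\ge2\tau(\beta_x+\beta_y)\Lambda$, and
\[
\frac{\rho_x\rho_yS}{2\sigma}\ge2A\Lambda\rho_x\rho_y(\rho_x+\rho_y)\sigma\ge\frac{A\Lambda}{250}\,\sigma.\qedhere
\]
\end{proof}

\begin{rema}
The derivation of \eqref{identity} is also valid for $\rho\equiv1$, which is the setting of \cite{CWY}. There $X=0$, and \eqref{cond} is imposed to control $2\lambda-V(x)-V(y)$. In our setting $\ip X{\nabla V}$ absorbs the negative terms.
\end{rema}

\subsection{Moduli of concavity}

\begin{prop}\label{comparison}
Let $m\in C^2[0,\sigma_G]$ satisfy $m(0)=0$, $m'<0$ and $m''\le0$. Suppose that for all $x\ne y$ in $G$,
\begin{equation}\label{ode}
m''+mm'+(4\theta^2+2\kappa)|m|+4A^2\theta^2\sigma\le\frac{A\Lambda}{250}\,\sigma .
\end{equation}
Then $F\le m(\sigma)$.
\end{prop}

\begin{proof}
By concavity $\sigma m'\le m\le0$. Hence $\tilde b\sigma m'-\eta m\le(4\theta^2+2\kappa)|m|$. Also $\alpha m''\le m''$. So \eqref{Lm}, Proposition \ref{key} and \eqref{ode} give
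\begin{equation}\label{super}
\rho_x\rho_y\,\tL(m-F)\le(\eta-m')(m-F).
\end{equation}
If $m-F$ were negative somewhere, then by Lemma \ref{boundary} it would have a negative minimum at an interior pair $x\ne y$. This contradicts \eqref{super}, because $\eta-m'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Take $A=0$ and $G=\Omega$. Suppose $\sup F>0$. For small $\varepsilon>0$, Lemma \ref{boundary} shows that $F+\varepsilon\sigma$ has an interior maximum off the diagonal, at which $F>0$. There
\[
0\ge\rho_x\rho_y\,\tL(F+\varepsilon\sigma)\ge\eta F+\varepsilon(F+\tilde b\sigma)>0,
\]
which is impossible. So $F\le0$. The projection of $\Omega$ is convex, and hence $\bar w$ is concave.

If $r\le\pi/4$, then $4\theta^2+2\kappa\le0$ by \eqref{theta}. For $0<\omega<\pi/D_o$, the function $m=-2\omega\tan(\omega\sigma)$ solves $m''+mm'=0$, so it satisfies \eqref{ode}. Let $\omega\uparrow\pi/D_o$.
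\end{proof}

From now on, when $D\le\pi/4$ and $G=\Omega$, we write
\[
\omega=\frac{\pi\cos D}D,\qquad t=\omega\sigma .
\]
Since $\rho\ge\cos D$, we have $\omega\sigma_\Omega<\pi/2$. Also $\omega^2\ge\pi^2/D^2-\pi^2$.

\begin{lemma}\label{barriers}
Let $A=\frac15$.
\begin{enumerate}
\item If $a=\sqrt{\Lambda/1250}-1>0$, then $F\le-a\sigma$ on every admissible $G$.
\item If $D\le\frac12$, $G=\Omega$ and $0\le a\le\min\{\frac14,\Lambda/(45000\,\omega^4)\}$, then $F\le-2\omega(\tan t+a\sin2t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the claimed bound. In both cases $m'<0$ and $m''\le0$. In (1), the left side of \eqref{ode} is at most $(a+1)^2\sigma$. In (2), we have $\theta\le\frac25$ by \eqref{theta}, and $|m|\ge\sigma$. So $(4\theta^2+2\kappa)|m|+4A^2\theta^2\sigma\le0$. Finally,
\[
m''+mm'=2\omega^3(8a\sin2t+2a^2\sin4t)\le36a\omega^4\sigma\le\Lambda\sigma/1250.\qedhere
\]
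\end{proof}

\subsection{A strict estimate at bounded energy}
When $\Lambda D^2$ is bounded, the gain in Lemma \ref{barriers} is too small for our purpose. We then use the assumption $n\ge2$.

We need Bony's strong maximum principle \cite{Bony}, in its form for viscosity solutions \cite{BG}. Let $E_i$ be smooth vector fields on an open subset of Euclidean space. Let $Z\ge0$ be continuous and satisfy $\sum_i\Hess Z(E_i,E_i)\le C(|\nabla Z|+Z)$ in the viscosity sense, with $C$ locally bounded. The principle states that the zero set of $Z$ is invariant under the flows of smooth linear combinations of the $E_i$.

\begin{lemma}\label{strict}
Given $n\ge2$ and $K>0$, there are $\varepsilon,D_0>0$ with the following property. If $D\le D_0$ and $\Lambda D^2\le K$, then for $A=0$ and $G=\Omega$ the nonnegative function $Z=-2\tan t-F/\omega$ satisfies $Z\ge\varepsilon$ whenever $\pi/6\le t\le\pi/3$.
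\end{lemma}

\begin{proof}
Otherwise there is a sequence $(\Omega_j,V_j)$ with $D_j\to0$ and $\Lambda_jD_j^2\le K$, such that $Z_j<1/j$ at some pair with $\pi/6\le t\le\pi/3$. By \eqref{super},
\begin{equation}\label{Z}
\omega^{-2}\tL Z_j\le CZ_j\sec^2t .
\end{equation}
Use the coordinates $\omega\bar x$, in which the metrics $\omega^2g$ converge smoothly to the Euclidean metric. The domains become convex sets of diameter at most $\pi$ whose closures contain $0$. Let $\varphi_j$ be the first eigenfunctions, normalized to have maximum $1$ and extended by zero. They are log-concave by Theorem \ref{thm:concave}.

\emph{Step 1: the limit.} In the rescaled metric, $-\Delta\varphi_j\le C\varphi_j$ weakly, so $\|\varphi_j\|_2\ge c$ by the mean value inequality. Also $\int(|\nabla\varphi_j|^2+\omega^{-2}V_j\varphi_j^2)\le C$. A subsequence therefore converges in $L^2$ and almost everywhere to a nonzero log-concave $\varphi\in H^1(\R^n)$. Let $O$ be the interior of $\{\varphi>0\}$. It is convex, with diameter at most $\pi$.

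By log-concavity, the convergence is locally uniform on $O$. The functions $\omega^{-2}V_j$ are nonnegative, subharmonic and locally bounded in $L^1(O)$, hence locally uniformly bounded. Elliptic estimates then give convergence in $C^1_{\rm loc}(O)$. Since $\varphi\in H^1_0(O)$ and $-\Delta\varphi\le C$, comparison with a quadratic function on a supporting slab gives
\begin{equation}\label{decay}
\varphi\le C\operatorname{dist}(\cdot,\partial O).
\end{equation}
It follows that
\begin{equation}\label{inside}
x_j\to x\ \text{ and }\ \inf_j\varphi_j(x_j)>0\quad\Longrightarrow\quad x\in O .
\end{equation}
Indeed, log-concavity bounds $\varphi$ from below inside the convex hull of $x$ and a small ball in $O$. So $x\in\overline O$, and \eqref{decay} excludes $x\in\partial O$.

\emph{Step 2: strictness in the limit.} On pairs $x\ne y$ in $O$, the $Z_j$ converge locally uniformly to
\[
Z_\infty=-2\tan\frac{|y-x|}2-\ip{\nabla\log\varphi(y)-\nabla\log\varphi(x)}v\ge0,\qquad v=\frac{y-x}{|y-x|}.
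\]
The drifts in \eqref{Z} are locally uniformly bounded. So $Z_\infty$ satisfies the hypothesis of Bony's principle with $E_i=(e_i,\,e_i-2\ip{e_i}vv)$. Thus, within $O$, a zero of $Z_\infty$ can be translated orthogonally to $v$ and stretched about its midpoint.

Suppose there is a zero, with midpoint $z$ and direction $v$. Integrating $Z_\infty=0$ shows that $\varphi(z+sv)\varphi(z-sv)$ is a positive multiple of $\cos^2s$ as long as both points lie in $O$. By \eqref{decay} this continues up to $s=\pi/2$. The same is true after a small translation of $z$ orthogonal to $v$. So $\overline O$ contains a nondegenerate rectangle with a side of length $\pi$. Its diagonal is longer than $\pi$, a contradiction. Hence $Z_\infty>0$.

\emph{Step 3: pairs near the boundary.} Let $z_j$ be a maximum point of $\varphi_j$, and let $w=\log\varphi_j\le0$. The smooth function $\psi(x)=2\omega^2\sigma(x,z_j)^2$ takes values in $[0,5]$. By \eqref{xi} and the concavity of $\bar w$, in the original metric
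\[
\omega^{-2}\ip{\nabla\psi}{\nabla w}=\frac{\ip{\nabla\bar w(\bar x)}{\bar x-\bar z_j}}{\rho_x\rho_{z_j}}\le w(x).
\]
The added drift in \eqref{tL} is uniformly bounded. Hence $\omega^{-2}\tL\psi(x)\le C+2w(x)$.

Fix a smooth function $\zeta$ with $\zeta\ge11$ on $[\pi/6,\pi/3]$ and $\zeta(\pi/12)=\zeta(5\pi/12)=0$. Put $\Theta=\zeta(t)-\psi(x)-\psi(y)$. On the set $\pi/12\le t\le5\pi/12$, the function $Z_j-\Theta/j$ takes a negative value. It is nonnegative at the two extreme values of $t$, and it tends to $+\infty$ at $\partial(\Omega_j\times\Omega_j)$. So it has a negative interior minimum at some $(x_j,y_j)$.

At this pair $0\le Z_j\le C/j$. Thus $F/\omega$ is bounded there, and by \eqref{Lm} so is $\omega^{-2}\tL\zeta(t)$. With \eqref{Z} we get
\[
0\le\omega^{-2}\tL(Z_j-\Theta/j)\le\big(C+2w(x_j)+2w(y_j)\big)/j .
\]
So $\varphi_j(x_j)$ and $\varphi_j(y_j)$ are bounded away from zero. By \eqref{inside}, a subsequence of $(x_j,y_j)$ converges to a pair of distinct points of $O$. There $Z_\infty=0$, contrary to Step 2.
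\end{proof}

\subsection{Failure of ordinary log-concavity}

\begin{prop}\label{example}
On every sufficiently small ball in $\Sph^n$ there is a convex $C^2$ potential for which $\phi_1$ has a nonconvex superlevel set.
\end{prop}

\begin{proof}
Take Fermi coordinates about a great circle through the center $o$, so that $g=d\ell^2+\cos^2\ell\,ds^2+\sin^2\ell\,g_{\Sph^{n-2}}$ and $s=\ell=0$ at $o$. Put
\[
\Psi=\frac{s^2}2-\frac{s^2\ell^2}8+\frac{\ell^3}3,\qquad
W=|\nabla\Psi|^2=\frac{s^2(1-\ell^2/4)^2}{\cos^2\ell}+\ell^2\Big(\ell-\frac{s^2}4\Big)^2 .
\]
The function $W$ is $C^2$. In the orthonormal frame of these coordinates, the diagonal entries of $\Hess W$ in the $s$, $\ell$ and angular directions are $2$, $s^2+12\ell^2$ and $s^2+4\ell^2$, up to factors tending to $1$ at $o$. The only off-diagonal entry is $(W_{s\ell}+W_s\tan\ell)/\cos\ell=O(|s|\ell)$. So $W$ is convex on a small ball. On such a ball we also have $W>0$ and $\partial_r\Psi>0$ away from $o$.

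Let $V=M^2W$, normalize $\max\phi_1=1$, and put $\Psi_M=-M^{-1}\log\phi_1$. We show by the usual semiclassical argument that $\Psi_M\to\Psi$ as $M\to\infty$. Since $\min W=0$, we have $\lambda_1/M^2\to0$. At a maximum of $\phi_1$ we have $W\le\lambda_1/M^2$, so these points tend to $o$. Harnack's inequality and gradient estimates at scale $1/M$ make the $\Psi_M$ locally uniformly Lipschitz. Let $\Psi_\infty$ be a subsequential limit, so that $\Psi_\infty(o)=0$.

Passing to the limit weakly in $|\nabla\Psi_M|^2=W-\lambda_1/M^2+M^{-1}\Delta\Psi_M$ gives $|\nabla\Psi_\infty|\le|\nabla\Psi|$. Following the gradient lines of $\Psi$ down to $o$, we get $\Psi_\infty\le\Psi$. For $0<a<1$ we have Agmon's identity \cite{Agmon}
\[
\int|\nabla(e^{aM\Psi}\phi_1)|^2+\int\big((1-a^2)M^2W-\lambda_1\big)e^{2aM\Psi}\phi_1^2=0 .
\]
The set where $(1-a^2)M^2W-\lambda_1\le1$ shrinks to $o$. Hence $\int e^{2M(a\Psi-\Psi_M)}$ grows subexponentially in $M$, and $\Psi_\infty\ge a\Psi$. Thus $\Psi_\infty=\Psi$.

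Fix $s\ne0$ and a small $\ell>0$, so that $\Psi(s,\ell)<\Psi(s,0)$. Consider a geodesic segment of length $2\ell$ normal to the great circle, with midpoint $(s,0)$. For large $M$, the function $\phi_1$ is larger at both ends of this segment than at its midpoint.
\end{proof}

\section{Fundamental gap comparison}

\subsection{From the modulus to the gap}

\begin{prop}\label{gapcomp}
Let $G$ be admissible and $F\le m(\sigma)$. Suppose $\Phi\in C^2[0,\sigma_G]$ satisfies $\Phi(0)=0$, $\Phi'>0$, $\Phi''\le0$ and $\Phi''+m\Phi'\le-\mu\Phi$. Then $\Gamma(G)\ge\mu-\sup b$.
\end{prop}

\begin{proof}
We may assume $\mu_0=\mu-\sup b>0$. Since $\sigma\Phi'\le\Phi$ and $\rho\le1$, equation \eqref{Lm} gives $\cL\Phi(\sigma)\le-\mu_0\Phi(\sigma)$. Let $f$ be the quotient of a second eigenfunction on $G$ by $\phi$. It is smooth on $\overline G$ and satisfies $Lf=-\Gamma(G)f$ and $\partial_\nu f=0$ \cite{SWYY}. Choose $C$ so that
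\[
Q(x,y,s)=e^{-\Gamma(G)s}\big(f(y)-f(x)\big)-Ce^{-\mu_0s}\Phi(\sigma)
\]
is nonpositive at $s=0$. The function $Q$ vanishes on the diagonal, and $(\partial_s-\cL)Q\le0$ at interior pairs off it. At boundary pairs off the diagonal its outer normal derivative is negative, because $\ip\xi\nu>0$. So for $\varepsilon>0$ the function $Q-\varepsilon s$ has no positive maximum on a bounded time interval. Hence $Q\le0$. As $f$ is not constant, letting $s\to\infty$ gives $\Gamma(G)\ge\mu_0$.
\end{proof}

\begin{lemma}\label{perturb}
Let $k\not\equiv0$ be smooth and odd on $[-1,1]$, and nonnegative on $[0,1]$. There are $a_k,c_k>0$, depending only on $k$, such that the following holds. If $D\le\pi/4$, $G=\Omega$, $0\le a\le a_k$ and
\[
F\le-2\omega\big(\tan t+a\,k(\sin t)\cos t\big),
\]
then $\Gamma(\Omega)\ge(3+c_ka)\omega^2-\sup b$.
\end{lemma}

\begin{proof}
The operator $\mathcal D=(1-z^2)\partial_z^2-3z\partial_z$ is the Laplacian on zonal functions of $\Sph^3$. The kernel of $\mathcal D+3$ is spanned by $z$. Define $c_k>0$ by requiring $(1-z^2)k-c_kz$ to be orthogonal to $z$ for the weight $\sqrt{1-z^2}$. By the Fredholm alternative there is a smooth odd $J$ on $[-1,1]$ with
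\[
(\mathcal D+3)J=2(1-z^2)k-2c_kz .
\]
Let $z=\sin t$ and $\Phi=z+aJ(z)$, and let $m$ be the assumed bound for $F$. As functions of $\sigma$,
\[
\Phi'=\omega(1+O(a))\cos t,\qquad\Phi''=-\omega^2z(1+O(a)),
\]
\[
\omega^{-2}(\Phi''+m\Phi')=-3\Phi-2c_kaz+O(a^2z).
\]
For small $a$, Proposition \ref{gapcomp} applies with $\mu=(3+c_ka)\omega^2$.
\end{proof}

\subsection{Domains of large diameter}
If $D>\pi/2$, then $\Omega$ may leave the region where our log-concavity estimates hold. We show that the distant part of $\Omega$ has much higher energy.

\begin{prop}\label{large}
For every $D<\pi$ we have $\Gamma(\Omega)\ge c_1\sqrt\Lambda-C$, with absolute constants $c_1,C>0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{barriers}(1) and Proposition \ref{gapcomp} with $\Phi=\sigma$, and exhaust $\Omega'=\Omega_{1/5}$ by admissible domains. This gives
\begin{equation}\label{near}
\Gamma(\Omega')\ge\sqrt{\Lambda/1250}-121,
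\end{equation}
which is trivial when the lemma does not apply.

Let $r_*=\frac\pi2+\frac1{16}$ and $\Omega''=\Omega\cap\{r>r_*\}$. If $\Omega''$ is empty we are done. Otherwise we claim that
\begin{equation}\label{far}
\lambda_1(\Omega'')\ge\lambda_1+c\Lambda .
\end{equation}
Write $\mathcal E(\psi)=\int(|\nabla\psi|^2+V\psi^2)$. In polar coordinates $(r,\vartheta)$ about $o$, put $v=\psi\sin^{(n-1)/2}r$. Then
\begin{equation}\label{polar}
\mathcal E(\psi)+\frac{(n-1)^2}4\|\psi\|_2^2
=\iint\Big(v_r^2+\frac{|\nabla_\vartheta v|^2+\frac14(n-1)(n-3)v^2}{\sin^2r}+Vv^2\Big)\,d\vartheta\,dr .
\end{equation}
Let $\psi\in C_c^\infty(\Omega'')$. The middle term has nonnegative integral in $\vartheta$ for each $r$. This is clear for $n\ge3$. For $n=2$, the function $v(r,\cdot)$ vanishes somewhere on the circle, since otherwise $\overline\Omega$ would contain a geodesic through $o$ of length $2r>\pi$. Hence $\int v_\vartheta^2\ge\frac14\int v^2$.

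Let $T$ be the increasing affine map from $[r_*,\pi]$ onto $[\frac\pi2,\pi-\frac1{32}]$. Then $T'>1$ and $T(r)\le r-\frac1{32}$. So, for an absolute $c>0$,
\[
\sin T(r)\ge(1+c)\sin r,\qquad V(T(r),\vartheta)\le\frac{T(r)}rV(r,\vartheta)\le(1-c)V(r,\vartheta).
\]
Define $\tilde v(T(r),\vartheta)=v(r,\vartheta)/\sqrt{T'}$. It has the same $L^2$ norm as $v$, and it is supported in $\Omega$ by convexity. Replacing $v$ by $\tilde v$ multiplies each of the three terms in \eqref{polar} by at most $1-c$, after decreasing $c$. Thus
\[
\Lambda+\frac14=\lambda_1+\frac{(n-1)^2}4\le(1-c)\Big(\lambda_1(\Omega'')+\frac{(n-1)^2}4\Big),
\]
which proves \eqref{far}.

Fix smooth functions $\chi_1,\chi_2$ of $r$ with $\chi_1^2+\chi_2^2=1$, supported in $\{r<r_{1/5}\}$ and $\{r>r_*\}$ respectively. Then $\mathcal E(\psi)\ge\mathcal E(\chi_1\psi)+\mathcal E(\chi_2\psi)-C\|\psi\|_2^2$ with an absolute $C$. Choose $\psi\ne0$ in the span of $\phi_1,\phi_2$ such that $\chi_1\psi$ is orthogonal to the first eigenfunction of $\Omega'$. We obtain
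\[
\lambda_2\ge\min\{\lambda_2(\Omega'),\lambda_1(\Omega'')\}-C .
\]
Since $\lambda_1(\Omega')\ge\lambda_1$ and $\Lambda\ge1$, the result follows from \eqref{near} and \eqref{far}.
\end{proof}

\subsection{Proofs of the gap estimates}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $D>\pi/4$, the right side of \eqref{gapA} is negative. If $D\le\pi/4$, take $A=0$. Then $\theta^2\le\frac12$ and $\sigma^2\le\frac13$, so $b\le3$. Theorem \ref{thm:concave} gives $F\le-2\omega\tan t$. Proposition \ref{gapcomp} with $\Phi=\sin t$ yields $\Gamma\ge3\omega^2-3\ge3\pi^2/D^2-33$. This proves \eqref{gapA}.

If $D>\frac12$, or if $c_1\sqrt\Lambda\ge6\pi^2/D^2$, then \eqref{gapB} follows from Proposition \ref{large}. In the remaining case, $D\le\frac12$ and $D^{-2}\ge c\sqrt\Lambda$. Apply Lemma \ref{barriers}(2) and Lemma \ref{perturb} with $k(z)=2z$ and the largest $a$ allowed by both. This gives
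\[
\Gamma\ge(3+c_ka)\omega^2-120\ge\frac{3\pi^2}{D^2}+c\min\{\Lambda D^2,D^{-2}\}-C,
\]
and \eqref{gapB} follows.

For $D\le\frac12$, estimate \eqref{gapC} follows from \eqref{gapA}. It remains to exclude a sequence $(\Omega_j,V_j)$ with $\Gamma_j\to0$. Along such a sequence $\Lambda_j$ is bounded by Proposition \ref{large}, so we may assume that $n$ is fixed. The first two normalized eigenfunctions, extended by zero, are bounded in $H^1(\Sph^n)$. They subconverge in $L^2$ to orthonormal functions $\psi_1,\psi_2$.

We may also assume that, for each positive integer $M$, the convex sets $\{V_j\le M\}\subset\overline\Omega_j$ converge in Hausdorff distance to a set $K_M$. The integral of $\psi_i^2$ outside $K_M$ is $O(1/M)$. So $\psi_i$ vanishes almost everywhere outside the open convex set $O=\bigcup_M\operatorname{int}K_M$. On compact subsets of $O$ the $V_j$ are bounded. Hence the convergence holds in $C^1_{\rm loc}(O)$, and $\psi_1>0$ on $O$ by Harnack's inequality. The identity $\Gamma=\int|\nabla(\phi_2/\phi_1)|^2\phi_1^2$ now shows that $\psi_2/\psi_1$ is constant on $O$. This contradicts orthonormality.
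\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M=\min\{\Lambda D^2,\sqrt\Lambda\}$. By \eqref{Lam}, $M\ge c\min\{n^2,n/D\}\ge cn/\pi$. So (2) follows from \eqref{gapB}.

For (1), let $D\le1$. Up to an additive constant, the model operator is conjugate to $-\partial_s^2+W$, where
\[
W=\tfrac14(n-1)(n-3)\tan^2s,\qquad-s^2\le W\le n^2s^2 .
\]
Thus $\bar\Gamma\le3\pi^2/D^2+n^2D^2$. If $nD^2\ge1$, test functions on the centered interval of length $n^{-1/2}$ also give $\bar\Gamma\le Cn$. Therefore
\[
\bar\Gamma\le\frac{3\pi^2}{D^2}+C\min\{n^2D^2,n\}\le\frac{3\pi^2}{D^2}+C'DM .
\]
For $D$ below an absolute constant, \eqref{gapB} now gives
\[
\Gamma(\Omega)-\max\{3\pi^2/D^2,\bar\Gamma\}\ge cM/2-C .
\]
Choose $K$ with $cK/2-C\ge E$. If $\Lambda D^2\ge K$ and $D\le K^{-1/2}$, then $M\ge K$ and we are done.

If $\Lambda D^2\le K$, then by \eqref{Lam} the dimension takes finitely many values, depending only on $K$. So Lemma \ref{strict} holds with $\varepsilon$ and $D_0$ depending only on $K$. Fix $k$ as in Lemma \ref{perturb}, with $|k|\le1$ and supported in $\frac12\le|z|\le\frac{\sqrt3}2$. Take $A=0$ and $a=\min\{a_k,\varepsilon/2\}$. For $D\le\min\{D_0,\pi/4\}$, Lemma \ref{perturb} gives
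\[
\Gamma(\Omega)\ge(3+c_ka)\Big(\frac{\pi^2}{D^2}-\pi^2\Big)-3 .
\]
This exceeds $3\pi^2/D^2+n^2D^2+E$ once $D$ is small in terms of $E$.
\end{proof}

\end{document}
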